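\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{\bf Independent quantum systems can counterfeit encoding redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n\geq 4$ observers each record one of $d$ equally likely values, and that no system influences more than three of them. If the systems are independent and classical, all of the records agree with probability at most $d^{1-n/3}$. If the systems are independent and quantum, and each pair of observers reads one common apparatus, the records can agree with probability $(\ln d)^{-C_n}$. The classical bound is restored if no apparatus is shared, or if no system influences more than two observers. The usual argument that agreement on a long record is exponentially unlikely without a common source therefore requires, in quantum mechanics, an assumption that it does not require classically.
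\end{abstract}

\textbf{Keywords} Quantum Darwinism, Redundant encoding, Quantum networks, Finner inequality

\section{Introduction}

Quantum Darwinism explains agreement among observers by the presence, in separate fragments of the environment, of many records of one system \cite{zurek}. Later results \cite{bph,touil} strengthen this explanation, but take the system as given. Fields \cite{fields} questioned the converse inference. He argued that observers with matching pointer readings cannot exclude, without disturbing the system, the possibility that distinct systems produced those readings by coincidence. His argument assigns no probability to the coincidence, and so invites an obvious reply: if the records are long and unpredictable, coincidence is exponentially unlikely.

Classically this reply is a theorem. It follows from Finner's inequality \cite{finner}, however the independent systems are wired to the observers. Renou et al.\ \cite{renou} proved that inequality for quantum networks with bipartite sources, and Luo \cite{luo} has stated an extension to multipartite sources. Girardin and Gisin \cite{girardin} gave evidence that it fails in post-quantum theories. In these networks each measurement belongs to one observer. Wolfe et al.\ \cite{wolfe} and Centeno and Wolfe \cite{centeno} showed that intermediate nodes, such as an apparatus read by two observers, can enlarge the set of quantum correlations. The separations in \cite{centeno} rest on monogamy of Bell nonlocality, and do not decide whether Finner's inequality survives.

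This note shows that it does not, and that the failure is as large as the exponent permits. For any fixed number of observers, independent quantum systems that each influence only three of them can make all of their $m$-bit random records coincide with probability inverse polynomial in $m$. No violation of Finner's inequality within quantum mechanics appears to have been reported before. The note also shows that entanglement, shared apparatus and the number three are all necessary. Together these results determine the exponent of the probability of Fields's coincidence for every number of observers and every degree of redundancy.

\section{Redundancy is limited by causal reach}

Consider finitely many independent systems $S_\alpha$. Each leaves its imprint on its own environmental subsystems, whose joint state $\rho_\alpha$ is arbitrary. Independence means that the total state of these subsystems is $\bigotimes_\alpha\rho_\alpha$. Each subsystem enters one apparatus. Each apparatus is fed by at least one system, and performs a measurement with finitely many outcomes on everything it receives. Observers $O_1,\dots,O_n$ each read the pointers of a fixed set of apparatus. From these readings, and private randomness if desired, $O_i$ computes a record $X_i$.

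Let $R_\alpha$ be the set of observers who read some apparatus fed by $S_\alpha$. The arrangement has \emph{reach} $k$, where $1\le k\le n$, if $|R_\alpha|\le k$ for every $\alpha$. No system is then recorded by more than $k$ observers. An apparatus is \emph{private} if only one observer reads it. The quantity of interest is the probability of agreement,
\[
g=\Pr(X_1=\dots=X_n).
\]
The coincidence considered in \cite{fields} is the case $n=2$, $k=1$, in which uniform $d$-valued records give $g=1/d$. The main result is the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every $n\ge4$ there is a constant $C_n$ with the following property. For every integer $d\ge3$ there is a finite-dimensional arrangement of reach $3$, with each apparatus read by two observers, in which every $X_i$ is uniform on $d$ values and}
\begin{equation}\label{main}
g\ \ge\ (\ln d)^{-C_n}.
\end{equation}

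The probability in (\ref{main}) is unconditional; no runs are discarded. It should be compared with the following bound.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let an arrangement have reach $k$, and let $\Pr(X_i=a)\le1/d$ for all $i$ and $a$. Suppose that (a) every $\rho_\alpha$ is fully separable, or (b) every apparatus is private, or (c) $k\le2$. Then}
\begin{equation}\label{upper}
g\ \le\ d^{\,1-n/k}.
\end{equation}
\emph{If $d=q^k$ for a prime $q\ge n$, equality is attained by an arrangement satisfying both (a) and (b).}

\medskip
Cases (a) and (c) follow from \cite{finner} and \cite{renou} by simple reductions. Case (b) uses the inequality stated in \cite{luo}. Section 4 proves it for arbitrary measurements without relying on that paper, and no priority is claimed for its statement.

\section{Agreement through shared apparatus can be counterfeit}

The proof of Theorem 1 constructs events $E_1,\dots,E_n$, one for each observer, that are made exponentially rare by destructive interference. The same cancellation is responsible for all of them, so its small factor enters their joint probability only once. Throughout this section $n$ is fixed and $D\ge5$ is an integer.

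The cancellation comes from the polynomial $Q(z)=z^D-2z+1$. Since $Q(1/2)>0>Q(2/3)$, it has a root $t\in(1/2,2/3)$. Write
\[
Q(z)=(z-t)\sum_{v=0}^{D-1}a_vz^v,\qquad a_0=-1/t,\qquad a_v=t^{D-1-v}\quad(v\ge1),
\]
and put $\delta=a_1=t^{D-2}$. Then $|a_v|\le2$ and $|a_0|>1$. Because $D(2/3)^{D-1}<1$, also
\begin{equation}\label{deriv}
\Big|\sum_v a_vt^v\Big|=|Q'(t)|=2-Dt^{D-1}>1 .
\end{equation}
Define integers $h(m)$ by $h(1)=1$, $h(m)=0$ for all other $0\le m<D$, and
\[
h(m+D)=2h(m+1)-h(m)\qquad(m\ge0).
\]
By the factorization of $Q$, the sequence $b(m)=\sum_va_vh(m+v)$ satisfies $b(m+1)-tb(m)=0$. As $b(0)=a_1$,
\begin{equation}\label{cancel}
\sum_{v=0}^{D-1}a_vh(m+v)=\delta\,t^m\qquad(m\ge0).
\end{equation}
Induction on the recurrence shows that $|h(m)|\le3^{m/(D-1)}$, and that $h(m)=0$ unless $m=1+j(D-1)+l$ with $0\le l\le j$. Hence on the range $0\le m\le n(D-1)$, the function $h$ is bounded by $3^n$ and is nonzero at no more than $n^2$ points.

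The function $h$ can now be replaced by a sign. Let $W=2\cdot4^n$. Give each index $i$ an \emph{input} $y_i=(v_i,w_i)$, with $0\le v_i<D$ and $0\le w_i<W$. For $y=(y_1,\dots,y_n)$ define
\[
\sigma(y)=\begin{cases}
+1&\text{if }\ \big(\sum_iw_i\bmod W\big)<4^n+h\big(\sum_iv_i\big),\\
-1&\text{otherwise.}
\end{cases}
\]
Summing $\sigma$ over any one $w_i$ gives $2h(\sum_jv_j)$. Therefore (\ref{cancel}) yields, for every $i$ and all values of the other inputs,
\begin{equation}\label{one}
\sum_{y_i}a_{v_i}\sigma(y)=2\delta\prod_{j\ne i}t^{v_j}.
\end{equation}
Summing over the other inputs as well gives
\begin{equation}\label{all}
\sum_y\sigma(y)\prod_ia_{v_i}=2\delta\,\big(WQ'(t)\big)^{n-1}.
\end{equation}
Thus each single sum has modulus at most $2\delta$, while by (\ref{deriv}) the complete sum has modulus at least $2\delta$.

Write $\sigma=(-1)^f$. To compute the bit $f(y)$ from binary encodings of the inputs, one adds the $v_i$, compares the result with at most $n^2$ constants, adds the $w_i$, and consults a table whose size depends only on $n$. Hence $f$ has a circuit of XOR gates, AND gates and constants in which the number of AND gates is $G=O_n(\ln D)$.

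The sign $\sigma$ depends on all $n$ inputs, whereas a system may involve only three indices. This obstacle is removed by the gate-by-gate additive sharing of Goldreich, Micali and Wigderson \cite{gmw}, in the form used with Popescu--Rohrlich boxes by van Dam \cite{vandam} and by Barrett and Pironio \cite{barrett}. No such boxes are assumed here. Their defining relations serve only to specify the supports of quantum states.

A \emph{label} $\lambda_i$ consists of an input $y_i$ and one bit $r_{\gamma,ij}$ for each AND gate $\gamma$ and each $j\ne i$. The number of labels for each index is
\[
L=DW\,2^{G(n-1)}=D^{O_n(1)}.
\]
To every wire $u$ of the circuit assign a \emph{share} $u_i$, a bit that depends on $\lambda_i$ alone. Arithmetic on shares is modulo 2. An input bit belonging to $y_j$ has that bit as its share at $j$, and share $0$ elsewhere. A constant is treated as belonging to index $1$. Shares add at an XOR gate. At an AND gate $\gamma$ with input wires $u,u'$, the output share is
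\[
u''_i=u_iu'_i+\sum_{j\ne i}r_{\gamma,ij}.
\]
Call $\lambda_i$ and $\lambda_j$ \emph{compatible} if, at every AND gate,
\begin{equation}\label{compat}
r_{\gamma,ij}+r_{\gamma,ji}=u_iu'_j+u_ju'_i .
\end{equation}
Call a family of labels compatible if each pair in it is. Let $o_i(\lambda_i)$ be the share of the output wire. Three properties follow by taking the gates in order of evaluation.

\begin{enumerate}
\item[(i)] If $\lambda_1,\dots,\lambda_n$ are compatible, then $\prod_i(-1)^{o_i}=\sigma(y)$. Indeed (\ref{compat}) gives $\sum_iu''_i=(\sum_iu_i)(\sum_iu'_i)$, so the shares of every wire add to its value.
\item[(ii)] Given labels for all $j\ne i$ and any input $y_i$, exactly one label $\lambda_i$ with that input is compatible with each of them. Indeed (\ref{compat}) determines $r_{\gamma,ij}$ from $\lambda_j$, $y_i$ and the bits of earlier gates.
\item[(iii)] Every $y$ belongs to exactly $2^{G\binom n2}$ compatible $n$-tuples, since (\ref{compat}) has two solutions for each gate and each pair.
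\end{enumerate}

The physical arrangement can now be specified. There is one system $S_\alpha$ for each three-element set $\alpha\subset\{1,\dots,n\}$, and one apparatus $\mathcal A_{ij}$, read by $O_i$ and $O_j$, for each pair. For each $i$ choose one triple $\alpha(i)$ containing $i$. Define a function of the three labels indexed by $\alpha$:
\[
x_\alpha=\mathbf 1[\text{the three labels are compatible}]\prod_{i:\,\alpha(i)=\alpha}a_{v_i}(-1)^{o_i(\lambda_i)} .
\]
Let $N_\alpha$ be its Euclidean norm. Then $1\le N_\alpha^2\le64L^3$. The upper bound holds because $|x_\alpha|\le8$, and the lower bound because (iii) supplies a compatible triple with all $v_i=0$. For $\alpha=\{i,j,l\}$ the system $S_\alpha$ prepares three registers in the state
\begin{equation}\label{state}
|\psi_\alpha\rangle=\frac1{N_\alpha}\sum_{\lambda_i,\lambda_j,\lambda_l}x_\alpha(\lambda_i,\lambda_j,\lambda_l)\,
|\lambda_i,\lambda_j\rangle\,|\lambda_i,\lambda_l\rangle\,|\lambda_j,\lambda_l\rangle .
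\end{equation}
The registers enter $\mathcal A_{ij}$, $\mathcal A_{il}$ and $\mathcal A_{jl}$ respectively, so $R_\alpha=\alpha$ and the reach is $3$. The apparatus $\mathcal A_{ij}$ receives $n-2$ registers and measures the projector onto
\[
|\Phi_{ij}\rangle=\frac1L\sum_{\lambda_i,\lambda_j}|\lambda_i,\lambda_j\rangle^{\otimes(n-2)} .
\]
Let $E_i$ be the event that all $n-1$ apparatus read by $O_i$ give the outcome $1$.

The probability of $E_i$ is the squared norm of the vector obtained by contracting $\bigotimes_{\alpha\ni i}|\psi_\alpha\rangle$ with the $\langle\Phi_{ij}|$, $j\ne i$. The contraction with $\langle\Phi_{ij}|$ forces all triples containing $\{i,j\}$ to use the same $\lambda_i$ and the same $\lambda_j$. Two triples containing $i$ either share a second index, or each share one with a third such triple. Hence a single tuple $(\lambda_1,\dots,\lambda_n)$ survives in each term. The uncontracted registers $|\lambda_j,\lambda_l\rangle$ depend only on $\lambda_{-i}=(\lambda_j)_{j\ne i}$, and their joint states are orthonormal for distinct $\lambda_{-i}$. Therefore
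\[
\Pr(E_i)=L^{-2(n-1)}\Big(\prod_{\alpha\ni i}N_\alpha^{-2}\Big)\sum_{\lambda_{-i}}Z_i(\lambda_{-i})^2,
\qquad Z_i=\sum_{\lambda_i}\prod_{\alpha\ni i}x_\alpha .
\]
Every pair of indices lies in a triple containing $i$; this is where reach $3$ is used. Consequently the product in $Z_i$ vanishes unless \emph{all} $n$ labels are compatible, and $Z_i=0$ if $\lambda_{-i}$ is not compatible.

If $\lambda_{-i}$ is compatible, then (ii) turns the sum over $\lambda_i$ into a sum over $y_i$. By (i), the factor $(-1)^{o_i}$ equals $\sigma(y)$ times a sign fixed by $\lambda_{-i}$. The factors belonging to indices $j\ne i$ do not depend on $\lambda_i$, and their product has modulus at most $2^{n-1}$. Hence (\ref{one}) gives $|Z_i|\le2^n\delta$, and since $L\ge4^n$,
\begin{equation}\label{rare}
\Pr(E_i)\ \le\ L^{-(n-1)}4^n\delta^2\ \le\ \delta^2 .
\end{equation}

All of the $E_i$ occur exactly when every apparatus gives $1$. Contracting every register gives
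\[
\Pr\Big(\bigcap_iE_i\Big)=L^{-n(n-1)}\Big(\prod_\alpha N_\alpha^{-2}\Big)Z^2,
\qquad Z=\sum_{\lambda_1,\dots,\lambda_n}\prod_\alpha x_\alpha .
\]
By (i) and (iii), $Z$ is $2^{G\binom n2}$ times the sum (\ref{all}), so $|Z|\ge2\delta$. Since $L$ is polynomially bounded in $D$, there is a $K$ depending only on $n$ for which
\begin{equation}\label{joint}
\Pr\Big(\bigcap_iE_i\Big)\ \ge\ L^{-n(n-1)}(64L^3)^{-\binom n3}\,\delta^2\ \ge\ D^{-K}\delta^2 .
\end{equation}
For classical systems of reach $3$, Finner's inequality and (\ref{rare}) would bound this probability by $(\delta^2)^{n/3}$. But $\delta\le(2/3)^{D-2}$, so (\ref{joint}) violates that bound for large $D$. Indeed it rules out every bound of the form $c\,(\max_i\Pr(E_i))^{1+\theta}$ with constants $c,\theta>0$ depending only on $n$.

It remains to turn rare events into uniform records. Given $d$, let $D\ge5$ be the least integer with $(4/9)^{D-2}\le1/(2nd)$. Then $D=O_n(\ln d)$ and $2nd\delta^2\le1$. Put $M=d\lfloor1/(2nd\delta^2)\rfloor$, so that
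\[
\frac1{4n}\le M\delta^2\le\frac1{2n}.
\]
Let each system prepare $M$ numbered copies of (\ref{state}), and let each apparatus measure copy by copy and display all $M$ outcomes. This does not change the reach. Observer $O_i$ picks uniformly one of the copies in which $E_i$ occurred, or one of all $M$ copies if there is none, and records its number modulo $d$.

The copies are exchangeable and $d$ divides $M$, so $X_i$ is exactly uniform. The records certainly agree if all of the $E_i$ occur in one copy and none occurs in any other. By (\ref{rare}) and (\ref{joint}),
\[
g\ \ge\ MD^{-K}\delta^2\,(1-n\delta^2)^{M-1}\ \ge\ \frac{D^{-K}}{8n}.
\]
Since $D=O_n(\ln d)$ and $\ln d\ge\ln3>1$, this is at least $(\ln d)^{-C_n}$ for a suitable $C_n$. This proves Theorem 1.

\section{Private apparatus restore the classical bound}

Suppose that every apparatus is private. Let $E_i$ be any event determined by the data of $O_i$, and let $\eta_i\in(0,1]$ satisfy $\sum_{i\in R_\alpha}\eta_i\le1$ for every $\alpha$. The inequality to be proved is
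\begin{equation}\label{finner}
\Pr\Big(\bigcap_iE_i\Big)\le\prod_i\Pr(E_i)^{\eta_i}.
\end{equation}
The proof bounds the left side once for each ordering of the observers, differentiates an interpolation inequality at its endpoint, and averages over the orderings.

Approximation of the states in trace norm reduces the claim to finite dimensions. Let $\omega_{\alpha,i}$ be the marginal of $\rho_\alpha$ on the subsystems reaching $O_i$. Restrict to its support, so that $\omega_i=\bigotimes_\alpha\omega_{\alpha,i}$ is invertible. Let $|\psi\rangle$ purify $\bigotimes_\alpha\rho_\alpha$, write $\|\cdot\|_p$ for the Schatten norm, and define
\[
\Gamma=\max\Big\{\Big\|\bigotimes_i\big(B_i\,\omega_i^{-\eta_i/2}\big)|\psi\rangle\Big\|\ :\ \|B_i\|_{2/\eta_i}\le1\ \text{for all }i\Big\}>0 .
\]
It suffices to show that $\Gamma\le1$. To see this, let $0\le\Lambda_i\le1$ be the effect representing $E_i$, and use $B_i=\Lambda_i^{1/2}\omega_i^{\eta_i/2}$ and homogeneity. The Araki--Lieb--Thirring inequality \cite{araki} states that $\Tr(B^{1/2}AB^{1/2})^r\le\Tr A^rB^r$ for $A,B\ge0$ and $r\ge1$. It gives
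\[
\|B_i\|_{2/\eta_i}^2\le\big(\Tr\omega_i\Lambda_i^{1/\eta_i}\big)^{\eta_i}\le\Pr(E_i)^{\eta_i},
\]
and (\ref{finner}) follows.

Fix an ordering of the observers. Call a system reaching $O_i$ \emph{fresh} for $O_i$ if it reaches no earlier observer, and \emph{old} otherwise. Accordingly write $\omega_i=\omega_i^{o}\otimes\omega_i^{f}$. For any operators $A_i$,
\begin{equation}\label{order}
\Big\|\bigotimes_iA_i|\psi\rangle\Big\|^2\le\prod_i\Big\|\Tr_f\big[(\omega_i^f)^{1/2}A_i^\dagger A_i(\omega_i^f)^{1/2}\big]\Big\|_\infty .
\end{equation}
Indeed the fresh systems of the last observer reach no one else. Averaging over them replaces that observer's $A_i^\dagger A_i$ by the partial trace in (\ref{order}). The other tensor factors are positive, so this operator may be replaced by its norm. Tracing out that observer and repeating proves (\ref{order}).

By polar decomposition, $\Gamma$ is attained at $B_i=\tau_i^{\eta_i/2}$ for some density operators $\tau_i$, which do not depend on the ordering. Let $|\phi\rangle$ be the resulting vector divided by $\Gamma$, and let $\tau_i^o=\Tr_f\tau_i$. With powers and logarithms taken on supports, and set to zero on kernels, define
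\[
A_i(z)=\tau_i^{(\eta_i+(1-\eta_i)z)/2}\,(\tau_i^o)^{-z/2}\,\omega_i^{-\eta_i(1-z)/2}\,(\omega_i^f)^{-z/2},
\qquad F(z)=\langle\phi|\bigotimes_iA_i(z)|\psi\rangle .
\]
The function $F$ is entire, and bounded on $0\le\operatorname{Re}z\le1$. The support projector of $\tau_i^o$ acts as the identity on the support of $\tau_i$, so $F(0)=\Gamma$.

If $\operatorname{Re}z=0$, then $A_i(z)\omega_i^{\eta_i/2}$ is $\tau_i^{\eta_i/2}$ times a contraction, and hence $|F(z)|\le\Gamma$. If $\operatorname{Re}z=1$, then
\[
A_i(z)(\omega_i^f)^{1/2}=V\,\tau_i^{1/2}(\tau_i^o)^{-1/2}\,(V^o\otimes U^f),
\]
where $V$ and $V^o$ are contractions and $U^f$ is unitary. Since $\Tr_f[(\tau_i^o)^{-1/2}\tau_i(\tau_i^o)^{-1/2}]$ is a projector, (\ref{order}) gives $|F(z)|\le1$. The three-lines theorem now gives $|F(s)|\le\Gamma^{1-s}$ for $0\le s\le1$, with equality at $s=0$. Hence
\begin{equation}\label{slope}
\operatorname{Re}F'(0)/\Gamma\le-\ln\Gamma .
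\end{equation}

To evaluate the derivative, consider the linear functional
\[
\ell_i(B)=\Gamma^{-1}\langle\phi|\,\big(B\omega_i^{-\eta_i/2}\big)\otimes\bigotimes_{j\ne i}A_j(0)\,|\psi\rangle .
\]
It satisfies $|\ell_i(B)|\le\|B\|_{2/\eta_i}$ and $\ell_i(\tau_i^{\eta_i/2})=1$. The dual Schatten norm is strictly convex, so only one functional has these properties, namely $\ell_i(B)=\Tr\tau_i^{1-\eta_i/2}B$. Therefore
\begin{align}
\frac{F'(0)}\Gamma&=\sum_i\ell_i\big(A_i'(0)\,\omega_i^{\eta_i/2}\big)\nonumber\\
&=\frac12\sum_i\Tr\tau_i\big[(1-\eta_i)\ln\tau_i-\ln\tau_i^o+\eta_i\ln\omega_i-\ln\omega_i^f\big]\nonumber\\
&=\frac12\sum_i\big[(1-\eta_i)\Delta_i(\mathrm{all})-\Delta_i(\mathrm{old})\big].\label{entropy}
\end{align}
Here $\Delta_i(T)$ is the relative entropy of $\tau_i$ with respect to $\omega_i$, both reduced to the set $T$ of systems.

Now order the observers by independent exponential waiting times of rates $\eta_i$. A system $S_\alpha$ reaching $O_i$ is fresh for $O_i$ with probability $\eta_i/\sum_{j\in R_\alpha}\eta_j\ge\eta_i$. The remaining step is the usual proof of Shearer's inequality. Number the systems reaching $O_i$ as $1,2,\dots$, and put
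\[
\kappa_s=\Delta_i(\{1,\dots,s\})-\Delta_i(\{1,\dots,s-1\}),
\]
which is nonnegative by monotonicity of relative entropy. Because $\omega_i$ is a product, adding $s$ to a set $T$ increases $\Delta_i$ by $-H(s|T)_{\tau_i}-\Tr\tau_i\ln\omega_{s,i}$, where $H$ is the conditional von Neumann entropy. By strong subadditivity \cite{ssa}, this increment does not decrease as $T$ grows. Hence $\Delta_i(T)\le\sum_{s\in T}\kappa_s$, and the mean of $\Delta_i(\mathrm{old})$ is at most $(1-\eta_i)\Delta_i(\mathrm{all})$. The mean of (\ref{entropy}) is thus nonnegative, and (\ref{slope}) gives $\Gamma\le1$. This proves (\ref{finner}).

Inequality (\ref{finner}) with $\eta_i=1/k$ also holds in the other two cases of Theorem 2. In case (a), each $\rho_\alpha$ is a mixture of product states. The readings are then functions of the independent mixing variables and of one independent noise variable for each apparatus. Each variable affects at most $k$ observers, which is the hypothesis of Finner's classical inequality \cite{finner}. In case (c), an apparatus read by both $O_i$ and $O_j$ is fed only by systems with $R_\alpha=\{i,j\}$. All such systems and apparatus can be merged into one system that sends classical copies of the readings to $O_i$ and $O_j$. Only private apparatus remain.

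In all three cases, the arithmetic--geometric mean inequality gives
\[
g\le\sum_a\prod_i\Pr(X_i=a)^{1/k}\le d^{\,1-n/k}\sum_a\prod_i\Pr(X_i=a)^{1/n}\le d^{\,1-n/k}.
\]
Equality is attained with a Reed--Solomon code. Take $n$ independent uniform symbols $s_\alpha\in\mathbb F_q$, indexed by distinct points $\alpha$ of $\mathbb F_q$ arranged in a cycle. Let $O_i$ see the $i$th window of $k$ consecutive symbols and record the polynomial of degree less than $k$ that interpolates them. Each record is uniform on $d=q^k$ values. The records agree exactly when one such polynomial fits all $n$ symbols, which has probability $q^{k-n}=d^{1-n/k}$. This proves Theorem 2.

A weaker bound survives when apparatus are shared. It is an instance of the known covariance method \cite{aberg,beigi}, and is included to show the limits of Theorem 1. In any arrangement of reach $k$ with $n\ge2$ and records uniform on the same $d$ values,
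\begin{equation}\label{ceiling}
g\le\frac1d+\Big(1-\frac1d\Big)\frac{k-1}{n-1}.
\end{equation}
To prove this, purify each system and dilate all measurements and random choices with ancillas. The state becomes a product vector $|\psi\rangle$. The operators $Y_{i,a}=\mathbf 1[X_i=a]-1/d$ commute and have mean zero, and each tensor factor is acted on by those of at most $k$ observers. Decompose the Hilbert space according to the set $T$ of factors that are orthogonal to their initial states. The vector $Y_{i,a}|\psi\rangle$ has a component in sector $T$ only if $T$ is nonempty and $O_i$ acts on every factor in $T$. At most $k$ observers contribute to each sector, so the Cauchy--Schwarz inequality gives
\[
\Big\|\sum_iY_{i,a}|\psi\rangle\Big\|^2\le k\sum_i\big\|Y_{i,a}|\psi\rangle\big\|^2 .
\]
Summing over $a$ gives $\sum_{i,j}[\Pr(X_i=X_j)-1/d]\le kn(1-1/d)$, which implies (\ref{ceiling}).

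\section{Conclusion}

Let $g^*(d)$ be the supremum of $g$ over arrangements of reach $k$ in which no record value has probability above $1/d$. Theorems 1 and 2, with Bertrand's postulate to supply a prime $q$ just above $d^{1/k}$, give for all $1\le k\le n$
\[
\lim_{d\to\infty}\frac{-\ln g^*(d)}{\ln d}=
\begin{cases}n/k-1,&k\le2,\\[2pt]0,&k\ge3.\end{cases}
\]
If the states are separable, or the apparatus are private, the limit is $n/k-1$ for every $k$.

Observers who find that their $m$-bit records coincide cannot, therefore, dismiss Fields's alternative as exponentially unlikely on the strength of causal reach and the unpredictability of each record alone. To hold the probability of a reach-3 counterfeit below $\beta$, records of $O(\ln(1/\beta))$ bits suffice classically. Quantum mechanically, $\beta^{-1/C_n}$ bits are necessary. Exponential confidence returns if the observers assume that their apparatus are private. By (\ref{ceiling}) it also returns if they assume that successive fair bits come from independent runs of the whole arrangement. Neither assumption is needed classically.

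The states and measurements of Section 3 are engineered, and the constant $C_n$ is large. Nothing here suggests that ordinary decoherence produces such counterfeits. Whether $g^*(d)$ tends to zero at all for $3\le k<n$ remains open.

\begin{thebibliography}{99}

\bibitem{zurek} W. H. Zurek, Quantum Darwinism. \emph{Nature Phys.} 5, 181 (2009).

\bibitem{bph} F. G. S. L. Brand\~ao, M. Piani and P. Horodecki, Generic emergence of classical features in quantum Darwinism. \emph{Nature Commun.} 6, 7908 (2015).

\bibitem{touil} A. Touil, B. Yan and W. H. Zurek, Consensus about classical reality in a quantum universe. arXiv:2503.14791.

\bibitem{fields} C. Fields, Quantum Darwinism requires an extra-theoretical assumption of encoding redundancy. \emph{Int. J. Theor. Phys.} 49, 2523 (2010).

\bibitem{finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1893 (1992).

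\bibitem{renou} M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin and N. Brunner, Limits on correlations in networks for quantum and no-signaling resources. \emph{Phys. Rev. Lett.} 123, 070403 (2019).

\bibitem{luo} M.-X. Luo, Network configuration theory for all networks. arXiv:2107.05846.

\bibitem{girardin} A. Girardin and N. Gisin, Violation of the Finner inequality in the four-output triangle network. arXiv:2306.05922.

\bibitem{wolfe} E. Wolfe et al., Quantum inflation: a general approach to quantum causal compatibility. \emph{Phys. Rev. X} 11, 021043 (2021).

\bibitem{centeno} D. Centeno and E. Wolfe, Distinguishing quantum causal scenarios with indistinguishable classical analogs: the significance of intermediate latents. arXiv:2412.10238.

\bibitem{gmw} O. Goldreich, S. Micali and A. Wigderson, How to play any mental game. \emph{Proc. 19th ACM STOC}, 218 (1987).

\bibitem{vandam} W. van Dam, Implausible consequences of superstrong nonlocality. arXiv:quant-ph/0501159.

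\bibitem{barrett} J. Barrett and S. Pironio, Popescu--Rohrlich correlations as a unit of nonlocality. \emph{Phys. Rev. Lett.} 95, 140401 (2005).

\bibitem{araki} H. Araki, On an inequality of Lieb and Thirring. \emph{Lett. Math. Phys.} 19, 167 (1990).

\bibitem{ssa} E. H. Lieb and M. B. Ruskai, Proof of the strong subadditivity of quantum-mechanical entropy. \emph{J. Math. Phys.} 14, 1938 (1973).

\bibitem{aberg} J. \AA berg, R. Nery, C. Duarte and R. Chaves, Semidefinite tests for quantum network topologies. \emph{Phys. Rev. Lett.} 125, 110505 (2020).

\bibitem{beigi} S. Beigi and M.-O. Renou, Covariance decomposition as a universal limit on correlations in networks. \emph{IEEE Trans. Inf. Theory} 68, 384 (2022).

\end{thebibliography}

\end{document}
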